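# A short proof of the transverse instability theorems for small periodic KP-I waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus described the unstable spectrum of small periodic waves of the KP-I equation in two theorems, one for periodic and one for non-periodic perturbations. We prove both by one short argument that treats all transverse wavenumbers at once. A two-term identity confines every unstable eigenvalue to the neighbourhood of a single point. There the unstable band is read off from the sign of one scalar function. The argument also shows that the centre of the band in the non-periodic theorem needs a second-order correction, which we compute.

## 1. Setting and results

### The operator

The KP-I equation $(u_t-u_{xxx}-uu_x)_x+u_{yy}=0$ has small traveling waves $u=P_a(\kappa_a(x-t))$. Here $P_a$ is even and $2\pi$-periodic, and

$$\kappa_a^2P_a''+P_a+\tfrac12P_a^2=0. \tag{1}$$

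They are obtained by writing $P_a=a(\cos z+h)$, with $h$ even and orthogonal to $\cos z$, dividing (1) by $a$, and applying the implicit function theorem to $(h,\kappa_a^2)$. They are therefore analytic in $a$, with

$$P_a=a\cos z+a^2\left(\tfrac1{12}\cos 2z-\tfrac14\right)+O(a^3),\qquad \kappa_a^2=1-\tfrac5{24}a^2+O(a^4).$$

The function $q_a=(1+P_a)/\kappa_a^2$ satisfies

$$q_a=1+a\cos z+a^2\left(\tfrac1{12}\cos2z-\tfrac1{24}\right)+O(a^3),\qquad q_{-a}(z)=q_a(z+\pi). \tag{2}$$

In the rescaled moving frame, perturbations $e^{\lambda t+i\ell y+i\gamma z}W(z)$ lead to the eigenvalue problem $AW=\lambda W$, where

$$A=(\partial_z+i\gamma)^3+(\partial_z+i\gamma)(q_a\,\cdot\,)+\mu(\partial_z+i\gamma)^{-1},\qquad \mu=\ell^2 .$$

For $0<\gamma\le\frac12$, the operator $A$ acts in $L^2(0,2\pi)$ with domain $H^3_{\rm per}$. For $\gamma=0$, both spaces are restricted to functions of mean zero. Negative values of $\mu$ correspond to the KP-II equation.

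Since $A$ is a lower-order perturbation of $(\partial_z+i\gamma)^3$, it has compact resolvent. Its spectrum consists of eigenvalues.

### Previous results

Haragus [H, Theorems 1 and 2] states the following for small $a\neq0$ and $\ell\ne0$.

**(H1)** Let $\gamma=0$. There is $\ell_a^2=\frac1{12}a^2+O(a^4)$ such that the spectrum is purely imaginary for $\ell^2\ge\ell_a^2$. For $\ell^2<\ell_a^2$ it is purely imaginary except for two simple real eigenvalues of opposite signs.

**(H2)** Fix $0<\gamma\le\frac12$ and put $g=\gamma(1-\gamma)$. There is $\varepsilon_a=g^{3/2}|a|(1+O(a^2))$ such that the spectrum is purely imaginary for $|\ell^2-3g^2|\ge\varepsilon_a$. Otherwise it is purely imaginary except for two eigenvalues with opposite nonzero real parts.

The proofs in [H] treat the two theorems separately, using two ranges of $\ell$ for (H1) and three for (H2). They combine energy positivity, estimates on Riesz projections, positivity on the complementary spectral subspace, and the construction and expansion of symmetry-adapted bases. Extensions to other equations keep this scheme [BKP, LHC]; see also [CFWX]. I know of no simpler earlier proof of the full statements.

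Instability at arbitrary amplitude is proved in [JZ] with the Evans function and in [HSS] by a bifurcation argument. Those results do not determine the whole unstable set or count the unstable eigenvalues. Cnoidal waves were studied earlier through integrability [KSF, S]. For KP-II, spectral stability is proved in [HLP].

### The theorem

Put $J=[0,\infty)$ if $\gamma>0$, and $J=[-1,\infty)$ if $\gamma=0$. As in [H], constants and the required smallness of $a$ may depend on $\gamma$.

**Theorem.** *Fix $\gamma\in[0,\frac12]$. For every sufficiently small $a\ne0$ there are numbers $\mu_-<\mu_+$ such that the following holds for all $\mu\in J$.*

1. *If $\mu\notin(\mu_-,\mu_+)$, the spectrum of $A$ is purely imaginary.*
2. *If $\mu\in(\mu_-,\mu_+)$, it is purely imaginary except for two algebraically simple eigenvalues $\lambda$ and $-\bar\lambda$, with $\operatorname{Re}\lambda>0$.*

*If $\gamma=0$, then $\lambda$ is real, and*

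$$\mu_-=0,\qquad \mu_+=\tfrac1{12}a^2+O(a^4). \tag{3}$$

*If $\gamma>0$ and $g=\gamma(1-\gamma)$, then*

$$\mu_\pm=3g^2\pm g^{3/2}|a|+\frac{1+3g}{48}\,a^2+O(|a|^3). \tag{4}$$

The case $\gamma=0$ contains (H1), and also the long-wave stability result for KP-II in [H, Section 6].

The case $\gamma>0$ gives (H2), with the same half-width $g^{3/2}|a|(1+O(a^2))$ and with one necessary correction. **The band is not centred exactly at $3g^2$, so (H2) as printed is false at order $a^2$.** Section 3 locates the discrepancy and checks the correction independently.

### What is new

Apart from the $a^2$ term in (4), the contribution is the proof. It makes three simplifications.

- One compactness argument replaces the division into ranges of $\ell$ and all the analysis of the remaining spectrum.
- The reduction uses two fixed Fourier modes. No perturbed spectral subspace or basis is constructed, and one calculation serves both theorems.
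- Concavity shows that the unstable set is exactly an interval, and a two-sided inequality gives its endpoints.

The tools are classical. The principle that instability requires a collision of modes of opposite signature is due to Krein; see [KDT] for small periodic waves. The energy part of (7) below is also used in [H]. The Schur complement is applied to small periodic waves in [KPS], under the name *Krein matrix*. No result from these papers is assumed.

## 2. Proof

Let $K=(\gamma+\mathbb Z)\setminus\{0\}$. We identify the underlying space with $\ell^2(K)$ through the basis $e_k=e^{i(k-\gamma)z}$, $k\in K$.

Define $D$ by $De_k=ke_k$; its inverse is bounded. Let $V$ be multiplication by $q_a-1$, followed by removal of the mean if $\gamma=0$. The matrix of $V$ is real and symmetric, and $\|V\|=O(a)$.

With $\omega=i\lambda$ we have $iA-\omega=DT$, where

$$T=\operatorname{diag}(d_k)-V,\qquad d_k(\omega,\mu)=k^2-1-\frac{\omega}{k}+\frac{\mu}{k^2}.$$

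The domain of $T$ is that of $D^2$, and its null vectors are smooth. So we must find the **nonreal** $\omega$ for which $T$ has a kernel.

### Step 1. All instability occurs near one point

First we determine when a positive mode $j\in K$ and a negative mode $-k\in K$ satisfy $d_j=d_{-k}=0$ with $\mu\in J$. Eliminating $\omega$ gives

$$\mu=jk\left(1-\tfrac14(j+k)^2-\tfrac34(j-k)^2\right). \tag{5}$$

Here $j+k$ is a positive integer. If $\mu\ge0$, then $j+k=1$ or $j=k=1$. If $\gamma=0$, every pair other than $j=k=1$ gives $\mu<-1$. Hence there is exactly one solution $(j,k,\omega,\mu)=(r,s,\omega_c,\mu_c)$:

$$(r,s,\omega_c,\mu_c)=\begin{cases}(1,\ 1,\ 0,\ 0),&\gamma=0,\\[2pt] (\gamma,\ 1-\gamma,\ 2g(1-2\gamma),\ 3g^2),&\gamma>0.\end{cases} \tag{6}$$

Moreover, $d_k(\omega_c,\mu_c)\neq0$ for $k\notin\{r,-s\}$. A third zero, paired with whichever of $r,-s$ has the opposite sign, would give a second solution.

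**Lemma.** *Let $U$ be a neighbourhood of $(\omega_c,\mu_c)$ in $\mathbb C\times\mathbb R$. For all sufficiently small $a$, if $\omega\notin\mathbb R$, $\mu\in J$ and $\ker T\ne0$, then $(\omega,\mu)\in U$.*

*Proof.* Let $Tw=0$ with $\|w\|=1$. The imaginary part of $\langle Tw,w\rangle=0$, and then its real part, give

$$\sum_k\frac{|w_k|^2}{k}=0,\qquad \sum_k\Big(k^2+\frac{\mu}{k^2}\Big)|w_k|^2=1+\langle Vw,w\rangle\le2. \tag{7}$$

For $\mu\ge0$ we have $k^2+\mu/k^2\ge2\sqrt\mu$, so $\mu\le1$. For all $\mu\in J$ we have $\mu/k^2\ge-1$, so $\sum k^2|w_k|^2\le3$. Thus $(\mu,w)$ lies in a fixed compact subset of $J\times\ell^2(K)$.

Suppose the lemma fails along a sequence $a\to0$. Pass to a subsequence along which $\mu$ converges and $w\to w^*$ in norm. The unit vector $w^*$ satisfies the first identity in (7). Hence $w_j^*\neq0$ and $w^*_{-k}\ne0$ for some $j,k>0$.

The corresponding rows of $Tw=0$ read $d_jw_j=(Vw)_j$ and $d_{-k}w_{-k}=(Vw)_{-k}$. They force $d_j\to0$ and $d_{-k}\to0$. Therefore $\omega$ converges too, and by (6) the limit of $(\omega,\mu)$ is $(\omega_c,\mu_c)$. This is a contradiction. ∎

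### Step 2. A scalar equation

Write operators in block form, with index $0$ for $\operatorname{span}(e_r,e_{-s})$ and index $1$ for its orthogonal complement.

At $(\omega,\mu,a)=(\omega_c,\mu_c,0)$, the block $T_{11}$ is diagonal, with nonzero entries growing like $k^2$. So $G=T_{11}^{-1}$ exists and is analytic nearby. Eliminating the second component reduces $Tw=0$ to a $2\times2$ system with matrix

$$S=\begin{pmatrix}d_r&0\\0&d_{-s}\end{pmatrix}-E,\qquad E=V_{00}+V_{01}GV_{10}.$$

This matrix is analytic and symmetric, and it is real for real $\omega$. The eigenvalues of $iA$ near $\omega_c$ are the zeros of

$$F=-rs\det S .$$

A simple zero of $F$ is an algebraically simple eigenvalue. Indeed, $S^{-1}=\operatorname{adj}S/\det S$ then has a simple pole with residue of rank one, and

$$(iA-\omega)^{-1}=\left[\begin{pmatrix}I\\ GV_{10}\end{pmatrix}S^{-1}\begin{pmatrix}I& V_{01}G\end{pmatrix}+\begin{pmatrix}0&0\\0&G\end{pmatrix}\right]D^{-1}.$$

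So the residue of the resolvent, whose rank is the algebraic multiplicity, has rank at most one.

We now read off $E$ from (2). We have $G=\operatorname{diag}(1/d_k)+O(a)$ and

$$V_{10}e_r=\tfrac a2e_{r+1}+O(a^2),\qquad V_{10}e_{-s}=\tfrac a2e_{-s-1}+O(a^2).$$

Put $b=a/2$ if $\gamma>0$, and $b=a^2/24$ if $\gamma=0$. Then, uniformly near $(\omega_c,\mu_c)$,

$$E=\begin{pmatrix}\dfrac{a^2}{4d_{r+1}}-\dfrac{a^2}{24}+O(a^4)& b\,(1+O(a^2))\\[8pt] b\,(1+O(a^2))&\dfrac{a^2}{4d_{-s-1}}-\dfrac{a^2}{24}+O(a^4)\end{pmatrix}. \tag{8}$$

Direct substitution gives errors $O(a^3)$, and parity improves them to those shown. By (2), replacing $a$ by $-a$ conjugates $T$ by $\operatorname{diag}((-1)^{k-\gamma})$. Hence the diagonal entries of $E$ are even in $a$, and so are the off-diagonal entries when $\gamma=0$.

At $(\omega_c,\mu_c)$,

$$k^2d_k=\begin{cases}k^2(k^2-1),&\gamma=0,\\ (k-r)(k+s)\big(k^2+(r-s)k-3rs\big),&\gamma>0.\end{cases}$$

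In both cases $d_{r+1}=12r^2/(1+r)^2$ and $d_{-s-1}=12s^2/(1+s)^2$. So at this point the diagonal entries of $E$ are $a^2c(r)+O(a^4)$ and $a^2c(s)+O(a^4)$, where

$$c(t)=\frac{1+2t-t^2}{48t^2}.$$

Replace $(\omega,\mu)$ by the affine coordinates $(\xi,\eta)$ defined by

$$\eta-\xi=r\big(d_r-a^2c(r)\big),\qquad \eta+\xi=s\big(d_{-s}-a^2c(s)\big).$$

Since

$$rd_r=\frac{\mu-\mu_c}r-(\omega-\omega_c),\qquad sd_{-s}=\frac{\mu-\mu_c}s+(\omega-\omega_c),$$

the difference $\xi-\omega$ is real and independent of $\omega$. Also

$$\mu=\mu_c+\frac{rs}{r+s}\Big(2\eta+a^2\big(rc(r)+sc(s)\big)\Big)=\begin{cases}\eta+\dfrac{a^2}{24},&\gamma=0,\\[8pt] 3g^2+2g\eta+\dfrac{1+3g}{48}a^2,&\gamma>0.\end{cases} \tag{9}$$

Put $\beta=\sqrt{rs}\,|b|$, and note that $a^2=O(\beta)$ in both cases. By (8), the diagonal entries of $E$ differ from $a^2c(r)$ and $a^2c(s)$ by

$$O(a^2)\big(|\omega-\omega_c|+|\mu-\mu_c|+a^2\big)=O(a^2)\big(|\xi|+|\eta|+\beta\big).$$

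Taking the determinant gives

$$F=\xi^2-\eta^2+\beta^2+O(a^2)\big(|\xi|^2+\eta^2+\beta^2\big). \tag{10}$$

### Step 3. The unstable interval

Fix a small $\rho>0$ and consider complex $\xi$ and real $\eta$ with $|\xi|\le\rho$ and $|\eta|\le\rho/2$. For small $a$, Step 2 applies throughout this region. The region also contains a fixed neighbourhood of $(\omega_c,\mu_c)$. By the Lemma, it therefore contains every pair $(\omega,\mu)$ with $\mu\in J$ and $\omega$ a nonreal eigenvalue of $iA$.

The function $F$ is analytic in $(\xi,\eta,a)$ and equals $\xi^2-\eta^2$ at $a=0$. For small $a$ it follows that:

- $F(\cdot,\eta)$ has exactly two zeros in $|\xi|\le\rho$, counted with multiplicity, by Rouché's theorem;
- for real arguments, $F(\pm\rho,\eta)>0$ and $F_{\xi\xi}>0>F_{\eta\eta}$.

Since $F$ is real for real $\xi$, its two zeros are either both real or form a pair of simple, nonreal, conjugate zeros. The second case occurs exactly when $\eta$ belongs to

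$$\mathcal I=\{\eta:\ F(\xi,\eta)>0\ \text{ for all }\xi\in[-\rho,\rho]\}.$$

This set is open because $[-\rho,\rho]$ is compact. It is an interval because $F$ is concave in $\eta$.

For real $\xi$, (10) gives, with $\delta=Ca^2$,

$$(1-\delta)(\xi^2+\beta^2)-(1+\delta)\eta^2\ \le\ F\ \le\ (1+\delta)(\xi^2+\beta^2)-(1-\delta)\eta^2 .$$

Use the lower bound for all $\xi$ and the upper bound at $\xi=0$. With $\theta=\sqrt{(1-\delta)/(1+\delta)}$, we obtain

$$(-\theta\beta,\ \theta\beta)\subset\mathcal I\subset(-\beta/\theta,\ \beta/\theta).$$

So the endpoints of $\mathcal I$ are $\pm\beta(1+O(a^2))$. Let $\mu_\pm$ be their images under (9).

A conjugate pair $\omega,\bar\omega$ corresponds to eigenvalues $\lambda,-\bar\lambda$ of $A$. This proves assertions 1 and 2. For $\gamma>0$, (9) gives (4). For $\gamma=0$, it gives $\mu_+=a^2/12+O(a^4)$.

### Step 4. Symmetry when $\gamma=0$

It remains to show that $\lambda$ is real and $\mu_-=0$. Here $\xi=\omega$. The reflection $e_k\mapsto e_{-k}$ conjugates $T(\omega)$ to $T(-\omega)$ and exchanges $e_1$ and $e_{-1}$. Hence $F$ is even in $\omega$.

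A nonreal pair of zeros must therefore satisfy $\bar\omega=-\omega$, so $\lambda=-i\omega$ is real.

Since $F$ is even and convex in $\xi$, we have $\mathcal I=\{\eta:F(0,\eta)>0\}$. The strictly concave function $F(0,\cdot)$ vanishes only at the two endpoints of $\mathcal I$. Thus $\mu_\pm$ are the only values of $\mu$ near $\mu_c$ at which $A$ has a kernel.

Differentiating (1) gives $P_a'''+q_aP_a'=0$, so $AP_a'=0$ at $\mu=0$. Since $\mu_+>0$, we conclude that $\mu_-=0$. This completes the proof of the Theorem. ∎

## 3. The correction to (H2)

This section is not needed for the proof.

By (4), the value $\ell^2=3g^2+g^{3/2}|a|+a^2/96$ is unstable for small $a$, whereas (H2) declares it stable. The discrepancy arises at the very end of the proof in [H]. With $\varepsilon=\ell^2-3g^2$, the discriminant there is

$$\varepsilon^2/g^2-ga^2+O\big(a^2(|\varepsilon|+a^2)\big).$$

The remainder allows a term proportional to $a^2\varepsilon$, which shifts both zeros by order $a^2$. So (4) is consistent with that discriminant, and the qualitative conclusions of [H] are unaffected.

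The constants can be checked against exact solutions. These are the classical Lamé functions, for which I claim no novelty. By (1), $q=q_a$ satisfies

$$q'^2=-\tfrac13(q-m_1)(q-m_2)(q-m_3),\qquad m_1+m_2+m_3=0.$$

Here $m_{1,2}=1\pm|a|+a^2/24+O(|a|^3)$ are the maximum and minimum of $q$.

Let $\{i,j,k\}=\{1,2,3\}$, let $\varphi$ be a smooth square root of $q-m_i$, and put $p=2q+m_i$. Then

$$\varphi'^2=\frac{(m_j-m_k)^2-p^2}{48},\qquad \varphi''=-\frac{p\varphi}{12},$$

and hence

$$\varphi''''+q\varphi''=\frac p4\varphi''-\varphi\varphi'^2=-\frac{(m_j-m_k)^2}{48}\,\varphi .$$

The function $\varphi$ is periodic for $i=3$ and antiperiodic for $i=1,2$. Taking $\gamma=0$ and $\gamma=\frac12$ respectively, $e^{-i\gamma z}\varphi''$ is a null vector of $A$ at $\mu=(m_j-m_k)^2/48$.

The reflection argument of Step 4 applies also to $\gamma=\frac12$, so these values are endpoints of the band:

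$$\gamma=0:\qquad \mu_+=\frac{(m_1-m_2)^2}{48}=\frac{a^2}{12}+O(a^4),$$

$$\gamma=\tfrac12:\qquad \mu_\pm=\frac{(m_{1,2}-m_3)^2}{48}=\frac3{16}\pm\frac{|a|}8+\frac{7a^2}{192}+O(|a|^3).$$

These agree with (3) and (4), including the shift of the centre.
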